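\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
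\newcommand{\tc}{\mathtt c}

\title{Small resolutions and the symmetric complex of Deligne's sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every small resolution of a pseudomanifold computes its Deligne sheaf of middle
perversity. Two small resolutions therefore have the same chain complex and the
same Poincar\'e duality, up to homotopy. We prove the converse. Two closed simply
connected manifolds of dimension at least five are small resolutions of a common
pseudomanifold if and only if their symmetric Poincar\'e complexes are homotopy
equivalent. A single pseudomanifold serves for all the manifolds with a given
complex. For torsion-free homology, the criterion involves only the Betti numbers,
the intersection form and the vanishing of the Wu classes.
\end{abstract}

\maketitle
\tableofcontents

Let $f\colon M\to Y$ be a small resolution of a compact singular space. Goresky and
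MacPherson \cite[\S 6.2]{GM2} showed that the direct image of the constant sheaf is
the Deligne sheaf $\bQ_{\ov m}$ of middle perversity, so that
\[
H^*(M)\cong \mathbb H^*(Y;\bQ_{\ov m}).
\]
The right-hand side depends only on $Y$. The left-hand side has a product, Steenrod
operations and characteristic classes, and it comes from a homotopy type. How much
of this structure belongs to $Y$?

\medskip
\paragraph{\bf Products and duality on Deligne's sheaves}
Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST} represent the Deligne sheaves by
soft sheaves of blown-up cochains. Their model has products
$\widetilde{\mathbf N}^*_{\ov p}\otimes\widetilde{\mathbf N}^*_{\ov q}\to
\widetilde{\mathbf N}^*_{\ov p+\ov q}$ and a Poincar\'e duality that is linear over
them. These products raise the perversity. On the middle perversity alone they leave
a pairing with values in the dualizing complex, which is symmetric up to coherent
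homotopies.

On a small resolution $M$, this pairing is the \emph{symmetric Poincar\'e complex}
$\sigma(M)$ of Mishchenko and Ranicki \cite{Ran}. It consists of the chain complex of
$M$ and the image of the fundamental class under the equivariant diagonal. It
determines the homology, the intersection and linking forms, and the Wu classes.

\medskip
\paragraph{\bf Invariants of small resolutions}
Compatibility with small resolutions is the test that Goresky and MacPherson proposed
in \cite{GM3} for extending an invariant of manifolds to singular spaces. Their example
in \cite{GM3}, and that of Verdier \cite{BG}, show that the cohomology ring and the
Chern classes fail it. Totaro \cite{Tot} proved that the Chern numbers preserved by
classical flops are those of the elliptic genus, and McTague \cite{McT} studied
Stiefel--Whitney numbers. On the positive side, Wu classes lift to intersection
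homology \cite{GP}, and intersection chains carry symmetric structures \cite{FM,BLM}.
In the topological setting, Grinberg \cite{Gri} used surgery to study the optimal
resolutions of a given space with isolated singularities.

These works treat particular invariants or particular singularities. We determine
all the invariants at once, for simply connected manifolds in the topology of
pseudomanifolds. We use the dimension condition of \cite{GM2}, imposed on
semialgebraic maps (Definition~\ref{def:small}). Complex algebraic small resolutions
are examples.

\medskip
\paragraph{\bf Outline.}
Our main result is the following classification.

\begin{theorem}\label{thm:A}
Let $M$ be a closed simply connected manifold of dimension $n\geq5$. There is an
oriented PL pseudomanifold $Y$, nonsingular outside a sphere of dimension $n-6$, such
that the following conditions on a closed manifold $M'$ are equivalent.
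\begin{enumerate}[{\rm (i)}]
\item There is a small resolution $M'\to Y$.
\item The manifold $M'$ is simply connected and $\sigma(M')\simeq\sigma(M)$.
\end{enumerate}
Two closed simply connected $n$-manifolds are small resolutions of a common
pseudomanifold if and only if their symmetric complexes are homotopy equivalent.
\end{theorem}

Thus an invariant of such manifolds is independent of the choice of a small
resolution \emph{if and only if it is a function of $\sigma(M)$}. Without torsion the
criterion is explicit.

\begin{maincor}\label{cor:B}
Two closed simply connected manifolds of dimension $n\geq5$ with torsion-free homology
are small resolutions of a common pseudomanifold if and only if they have the same
Betti numbers, isometric intersection forms in degree $n/2$, and nonzero Wu classes in
the same degrees.
\end{maincor}

Below the middle dimension, the homotopy type of a small resolution is restricted by
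its homology and by nothing else.

\begin{maincor}\label{cor:C}
Let $K_0$ be a simply connected compact polyhedron of dimension $q$ and let
$n\geq\max(5,2q+1)$. There is an $n$-dimensional pseudomanifold $Y$ with the following
property. For every simply connected compact polyhedron $K$ of dimension $\leq q$ with
$H_*(K)\cong H_*(K_0)$, some small resolution of $Y$ has an $(n-q)$-connected map
to $K$.
\end{maincor}

Section~\ref{sec:background} gives the definitions. In Section~\ref{sec:deligne} we
prove that $\sigma(M)$ depends only on $Y$. This follows from Deligne's axioms and is
close to known results. The new part is the converse. In Section~\ref{sec:split} we cut
a manifold with boundary into two thickenings of polyhedra of dimension less than half
its own, and we transfer the cut to every manifold with the same symmetric complex. The
cutting hypersurfaces again have the same symmetric complex. In
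Section~\ref{sec:construction} we repeat this down to dimension five, where Barden's
theorem shows that the hypersurfaces are homeomorphic. Coning off the pieces gives $Y$.
The corollaries are proved in Section~\ref{sec:consequences}.

The spaces $Y$ that we construct are not claimed to be algebraic. Small resolutions of a
complex variety that are themselves algebraic share further invariants, such as Hodge
numbers, and we do not classify them.

\medskip
Throughout, \textbf{manifolds} are compact, oriented and PL, and coefficients are in $\Z$
unless stated otherwise. A \textbf{simply connected} space is non-empty and connected.
Compact polyhedra are regarded as semialgebraic sets, and semialgebraic maps are
continuous. The closed cone on $X$ is $\tc X=X\times[0,1]/X\times\{0\}$, and
$S^{-1}=\emptyset$.

\section{Small maps and symmetric complexes}\label{sec:background}

\begin{quote}
We define the two notions compared in Theorem~\ref{thm:A}, in a form that allows
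boundaries.
\end{quote}

\subsection{Small maps}

\begin{definition}\label{def:small}
A semialgebraic surjection $f\colon E\to Y$ from an $n$-manifold to a compact polyhedron
is \textbf{small} if the set
\[
D(f)=\{(x,x')\in E\times E\mid x\neq x',\ f(x)=f(x')\}
\]
has dimension at most $n-2$.
\end{definition}

Let $f\colon M\to Y$ be small, with $M$ closed. By Hardt's theorem and the triangulation
theorem \cite[Chapter 9]{BCR}, there is a semialgebraic triangulation of $Y$ such that $f$
is a trivial fibration over each open simplex. Suppose that the fibre over an open simplex
of dimension $n-c$ has dimension $r$ and is not a point. Then $(n-c)+2r\leq n-2$, that is,
\begin{equation}\label{eq:small}
r\leq \ov m(c)=\lfloor (c-2)/2\rfloor .
\end{equation}
So $f$ is a homeomorphism over the complement $U$ of the $(n-2)$-skeleton, and
$f^{-1}(U)$ is dense in $M$. Hence $Y$ is an $n$-dimensional pseudomanifold, and $f$
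orients it. A \textbf{small resolution} of an oriented pseudomanifold is a small map from
a closed manifold that induces the given orientation. For birational morphisms of complex
varieties, \eqref{eq:small} is the condition of \cite[\S6.2]{GM2}.

\subsection{Symmetric complexes}

Let $W$ be the standard free resolution of $\Z$ over $\Z[\Z/2]$. For a chain complex $C$
of free abelian groups, put
\[
Q(C)=\Hom_{\Z[\Z/2]}(W,C\otimes C).
\]
An element of degree $n$ is a sequence $\psi_i\in(C\otimes C)_{n+i}$, $i\geq0$, and
$\psi\mapsto\psi_0$ is a chain map. We use two facts from \cite{Ran}.

\begin{enumerate}[{\rm (Q1)}]
\item If $h-h_1=ds+sd$, there is a homotopy $s^{\%}$ with
$Q(h)-Q(h_1)=ds^{\%}+s^{\%}d$. It vanishes on $Q(C_0)$ if $s$ vanishes on the subcomplex
$C_0$. With Koszul signs, $(s^{\%}\psi)_0=(s\otimes h_1+h\otimes s)\psi_0$.
\item Let $C(X)$ denote singular chains. There is a natural chain map
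$\varphi\colon C(X)\to Q(C(X))$. Its component $\varphi_0$ is the Alexander--Whitney
diagonal, and $\varphi_i$ is dual to the $\cup_i$-product.
\end{enumerate}

The \textbf{symmetric complex} of a closed $n$-manifold $M$ is the pair
\[
\sigma(M)=\bigl(C(M),\ \varphi_*[M]\in H_nQ(C(M))\bigr).
\]
We write $\sigma(M)\simeq\sigma(M')$ if some homotopy equivalence $C(M)\to C(M')$ carries
$\varphi_*[M]$ to $\varphi_*[M']$.

\begin{definition}\label{def:equiv}
Let $E$ and $E'$ be $n$-manifolds with the same oriented boundary $\partial$. Choose
fundamental chains $z$ and $z'$ with $dz=dz'$. An \textbf{equivalence rel $\partial$} is a
homotopy equivalence $h\colon C(E)\to C(E')$ that is the identity on $C(\partial)$ and for
which the cycle
\[
\zeta(h)=Q(h)\varphi(z)-\varphi(z')
\]
is a boundary in $Q(C(E'))$. If there is one, we write $E\sim E'$.
\end{definition}

The class of $\zeta(h)$ does not depend on $z$ and $z'$. By (Q1), it depends only on the
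homotopy class of $h$ rel $C(\partial)$. When a polyhedron is given as a union of two
subpolyhedra $A$ and $B$, we compute with the deformation retract $C(A)+C(B)$ of its
singular complex. By (Q1), this does not affect the definition.

\begin{lemma}\label{lem:puncture}
Let $M$ and $M'$ be closed connected $n$-manifolds with $\sigma(M)\simeq\sigma(M')$. Embed an
oriented $n$-ball $D$ in both, and let $E$ and $E'$ be the complements of its interior. Then
$E\sim E'$.
\end{lemma}

\begin{proof}
Let $h\colon C(M)\to C(M')$ be an equivalence. Changing its sign if necessary, we may
assume that it preserves the augmentation. Applying the augmentation to the first factor of
$\varphi_0$ shows that $h_*[M]=[M']$. After a homotopy, $h$ is the identity on $C(D)$.

The map $C(E,\partial D)\to C(M',E')\simeq\Z[n]$ induced by $h$ kills the fundamental
class, so it is null-homotopic. Lifting a null-homotopy, we deform $h$ rel $C(D)$ until it
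maps $C(E)$ into $C(E')$. The restriction is a homotopy equivalence, because
$C(E,\partial D)=C(M,D)$. Its cycle $\zeta$ equals that of $h$, and so bounds in $Q(C(M'))$.
The class $[M']$ splits the projection $C(M')\to C(M',E')$ up to homotopy. Hence
$C(E')\to C(M')$ has a left homotopy inverse, and $\zeta$ bounds in $Q(C(E'))$.
\end{proof}

\subsection{Handles}

We use regular neighbourhoods and handle theory as in \cite[Chapters 3 and 6]{RS}. We also
need the following case of Smale's theorem on minimal handle decompositions
\cite[Theorem 6.1]{Sma}, whose proof applies to PL manifolds.

\begin{enumerate}[{\rm (S)}]
\item Let $V$ be a simply connected manifold of dimension $\geq6$ with simply connected
boundary. If $H^j(V)=0$ for $j>r$, then $V$ has a handle decomposition with indices
$\leq r$. So $V$ is a regular neighbourhood of a polyhedron of dimension $\leq r$ in its
interior.
\end{enumerate}

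If $V$ is a regular neighbourhood of $K\subset\operatorname{int}V$, the join lines of a
derived neighbourhood give a semialgebraic homeomorphism
\begin{equation}\label{eq:join}
V\setminus K\cong\partial V\times(0,1],
\end{equation}
which identifies $\partial V$ with the level $1$.

\section{Deligne's sheaves and symmetric complexes}\label{sec:deligne}

\begin{quote}
We show that the symmetric complex of a small resolution can be read on the Deligne sheaf
of the base. This gives the necessity of the conditions in Theorem~\ref{thm:A}.
\end{quote}

\begin{proposition}\label{prop:necessary}
Let $f\colon M\to Y$ and $f'\colon M'\to Y$ be small resolutions. Then
$\sigma(M)\simeq\sigma(M')$. If $M$ is simply connected and $f$ has connected fibres, then
$M'$ is simply connected.
\end{proposition}

\begin{proof}
Triangulate $Y$ so that both maps are trivial over the open simplices. Let $U$ be the
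complement of the $(n-2)$-skeleton and put $\bP=Rf_*\Z$ and $\bP'=Rf'_*\Z$. Both complexes
restrict to $\Z$ on $U$. Poincar\'e duality on $M$ and $M'$ gives
$\bP\cong(\mathbb D\bP)[-n]$ and $\bP'\cong(\mathbb D\bP')[-n]$, where $\mathbb D$ is
Verdier duality.

Let $i$ be the inclusion of an open simplex of codimension $c\geq2$. By \eqref{eq:small},
$i^*\bP$ is concentrated in degrees $\leq\ov m(c)$. By duality, $i^!\bP$ is concentrated in
degrees $\geq c-\ov m(c)\geq\ov m(c)+2$. These are Deligne's axioms for $\bQ_{\ov m}$, and
they hold for $\bP'$ too. So $\RHom(i^*\bP,i^!\bP')$ is concentrated in degrees $\geq2$.
Adding the simplices one at a time, we find that restriction to $U$ gives
\begin{equation}\label{eq:rigid}
H^j\RHom(\bP,\bP')=0\quad(j<0),\qquad \Hom(\bP,\bP')\cong H^0(U;\Z).
\end{equation}
The same holds for any two of $\bP$ and $\bP'$. In particular the identity over $U$ extends
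to an isomorphism $u\colon\bP\to\bP'$.

The multiplication of the constant sheaf on $M$ and the trace of $f$ define a form
\[
b\colon(\bP\otimes^L\bP)_{h\Z/2}\longrightarrow\bP\longrightarrow\omega_Y[-n].
\]
The equivariant cup product dual to $\varphi$ is natural on the open subsets of $M$. Its
sheafification represents the multiplication of $\Z_M$, since a map from a complex in
degrees $\leq0$ to a sheaf is determined by its effect in degree $0$. Thus $b$ induces on
$R\Gamma(Y;\bP)\simeq C^*(M)$ the form dual to $\varphi_*[M]$. Define $b'$ in the same way.

The forms $b$ and $u^*b'$ are classes of degree $0$ in the homotopy fixed points of $\Z/2$ on
\[
\RHom(\bP\otimes^L\bP,\omega_Y[-n])\simeq\RHom(\bP,\bP).
\]
By \eqref{eq:rigid}, this complex has no negative cohomology, and such a class is determined
by its restriction to $U$. There both forms are given by the orientation. Hence $b=u^*b'$,
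and the dual of $R\Gamma(u)$ gives $\sigma(M')\simeq\sigma(M)$.

If $f$ has connected fibres then so does $f'$, because $\bP\cong\bP'$. By
\eqref{eq:small}, both maps are then homeomorphisms outside the $(n-4)$-skeleton, and the
preimages of that skeleton have codimension at least $3$. Removing them changes neither
$\pi_0$ nor $\pi_1$.
\end{proof}

\section{Balanced splittings}\label{sec:split}

\begin{quote}
We cut a simply connected manifold into two pieces with small spines. In
Proposition~\ref{prop:transfer} we reproduce the cut in any equivalent manifold, with an
equivalent hypersurface.
\end{quote}

\subsection{Splittings and chain complexes}

A \textbf{splitting} $E=A\cup_FB$ of a manifold with boundary $\partial$ is a decomposition
into two submanifolds of codimension $0$ that meet along a proper bicollared hypersurface
$F$. We put
\[
\partial_-=A\cap\partial,\qquad \partial_+=B\cap\partial,\qquad
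\partial_0=\partial_-\cap\partial_+=\partial F .
\]
The next lemma says that one side determines the hypersurface algebraically. It is a
relative form of the idea behind Ranicki's algebraic Thom construction \cite{Ran}.

\begin{lemma}\label{lem:algebraic}
Let $E=A\cup_FB$ and $E'=A'\cup_{F'}B'$ be splittings of $n$-manifolds with the same
$\partial_-$ and $\partial_+$. Let $h$ be an equivalence rel $\partial$ that restricts to a
homotopy equivalence $C(A)\to C(A')$. Then $h$ is homotopic rel $C(\partial)$ to a map that
restricts to homotopy equivalences $C(A)\to C(A')$ and $C(B)\to C(B')$, and to an
equivalence $C(F)\to C(F')$ rel $\partial_0$.
\end{lemma}

\begin{proof}
We use $C(E)=C(A)+C(B)$ and $C(\partial)=C(\partial_-)+C(\partial_+)$. Write the fundamental
chain as $z=z_A+z_B$, with $dz_A=z_-+z_F$ and $dz_B=z_+-z_F$. Do the same for $E'$, with the
same chains $z_\pm$.

\smallskip
\emph{Step 1: the cross term.} Put $S=C(E')/C(B')$ and $T=C(E')/C(A')$. Let
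\[
\pi\colon Q(C(E'))\to S\otimes T
\]
send $\psi$ to the class of $\psi_0$. It is onto and vanishes on
$Q_+=Q(C(A'))+Q(C(B'))$. The quotient of $C(E')^{\otimes2}$ by
$C(A')^{\otimes2}+C(B')^{\otimes2}$ is $(S\otimes T)\oplus(T\otimes S)$, and the involution
exchanges the two summands. So $Q(C(E'))/Q_+=\Hom_\Z(W,S\otimes T)$, which $\pi$ maps
quasi-isomorphically to $S\otimes T$. It follows that
\begin{equation}\label{eq:kernel}
Q_+\to\ker\pi\quad\text{is a quasi-isomorphism.}
\end{equation}

\smallskip
\emph{Step 2: deforming $h$.} The image of $\varphi_0(z_B)$ in
$C(B,\partial_+)\otimes C(B,F)$ is the cycle that gives Poincar\'e--Lefschetz duality for $B$.
Apply to its second factor the homotopy equivalence $C(B,F)=C(E,A)\to T$ induced by $h$, and
call the result $\theta$. By duality,
\begin{equation}\label{eq:slant}
\Hom(C(B,\partial_+),S)\to S\otimes T,\qquad v\mapsto(v\otimes1)\theta,
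\end{equation}
is a quasi-isomorphism of degree $n$.

Let $\beta\colon C(B,\partial_+)\to S$ be induced by $h$, and write $\zeta(h)=d\chi$. Of the
four terms of $\zeta(h)$, only $Q(h)\varphi(z_B)$ survives under $\pi$. Hence
$(\beta\otimes1)\theta=d\pi(\chi)$. By \eqref{eq:slant}, there is a homotopy $\bar s$ with
$d\bar s+\bar sd=\beta$ such that $\pi(\chi)-(\bar s\otimes1)\theta$ is a boundary.

Define $s\colon C(E)\to C(A')$ by lifting $\bar s$ on the simplices of $B$ that are not in
$\partial_+$, and by zero on the other simplices. It vanishes on $C(\partial)$. The map
$h_1=h-ds-sd$ still restricts to a homotopy equivalence $C(A)\to C(A')$. It also sends
$C(B)$ into $C(B')$, and therefore $C(F)$ into $C(F')$.

\smallskip
\emph{Step 3: the symmetric structure of $F$.} Put $\chi_1=\chi-s^{\%}\varphi(z)$. By (Q1),
$d\chi_1=\zeta(h_1)$. Since $s$ takes values in $C(A')$, the formula in (Q1) gives
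$\pi(s^{\%}\varphi(z))=(\bar s\otimes1)\theta$. So $\pi(\chi_1)$ is a boundary, and after
changing $\chi_1$ by a boundary we may assume $\chi_1\in\ker\pi$.

Now $\zeta(h_1)=\zeta_A+\zeta_B$, where $\zeta_A=Q(h_1)\varphi(z_A)-\varphi(z_{A'})$ lies in
$Q(C(A'))$ and likewise $\zeta_B$ lies in $Q(C(B'))$. By \eqref{eq:kernel},
$\zeta(h_1)=d\chi_A+d\chi_B$ with $\chi_A\in Q(C(A'))$ and $\chi_B\in Q(C(B'))$. Then
\[
\eta=\zeta_A-d\chi_A=d\chi_B-\zeta_B
\]
belongs to $Q(C(A'))\cap Q(C(B'))=Q(C(F'))$. The terms in $z_-$ cancel in $d\zeta_A$, so
\[
d\eta=Q(h_1)\varphi(z_F)-\varphi(z_{F'}).
\]
This is the condition of Definition~\ref{def:equiv} for $F$ and $F'$.

\smallskip
\emph{Step 4: the restrictions are homotopy equivalences.} The equality
$\zeta_A=d\chi_A+\eta$ shows that $h_1$ carries the duality class of $A$, in the homology of
$C(A)\otimes C(A,\partial A)$, to that of $A'$. It is a homotopy equivalence on the first
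factor, hence on the second. So it is one on $C(\partial A)$, on
$C(\partial A,\partial_-)=C(F,\partial_0)$, and on $C(F)$. Finally it is one on $C(B)$,
because $C(B,F)=C(E,A)$.
\end{proof}

\subsection{Existence of balanced splittings}

For the rest of this section, $E$ is a simply connected manifold of dimension $n\geq6$ with
simply connected boundary $\partial$. We put $k=\lfloor n/2\rfloor$, so that $k\geq3$ and
$n-k\in\{k,k+1\}$.

\begin{definition}
A splitting $E=A\cup_FB$ is \textbf{balanced} if
\begin{enumerate}[{\rm (B1)}]
\item $H^j(A)=H^j(B)=0$ for $j\geq k$;
\item $H_j(E,A)=H_j(E,B)=0$ for $j<k$;
\item $\partial_-$, $\partial_+$ and $\partial_0$ are simply connected.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:existence}
The manifold $E$ has a balanced splitting.
\end{proposition}

\begin{proof}
We have $H^j(E)=H_{n-j}(E,\partial)=0$ for $j\geq n-1$. By (S), $E$ is a regular
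neighbourhood of a polyhedron $K$ of dimension $\leq n-2$. Triangulate $(E,K)$. In the
barycentric subdivision of $K$, let $K_-$ be spanned by the barycentres of the simplices of
dimension $<k$, and $K_+$ by the other barycentres. Then
\[
\dim K_-\leq k-1,\qquad \dim K_+\leq n-2-k\leq k-1 .
\]
The second derived neighbourhood of $K$ is PL homeomorphic to $E$. It splits as the union
of the derived neighbourhoods of $K_-$ and $K_+$. This splitting satisfies (B1).

We now describe an operation on splittings that satisfy (B1). Triangulate $E$ so that $A$
and $B$ are subcomplexes, and let $L$ be the $(k-1)$-skeleton of $\partial B$. Let $\hat A$
be the second derived neighbourhood of $A\cup L$ in $E$, and $\hat B$ the closure of its
complement. The new splitting has the following properties.

\begin{enumerate}[{\rm (a)}]
\item \emph{The inclusion $\hat B\subset B$ is a homotopy equivalence.} Indeed, $\hat B$ is a
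deformation retract of $B\setminus(F\cup L)$, and $F\cup L\subset\partial B$.

\item \emph{$H^j(\hat A)=0$ for $j\geq k$, and $H_j(E,\hat A)=0$ for $j<k$.} The first claim
holds because $\hat A\simeq A\cup L$. For the second, the pair $(A\cup\partial B,A\cup L)$ has
no cells of dimension $<k$, and $H_j(E,A\cup\partial B)=H^{n-j}(B)=0$ for $j\leq n-k$.

\item \emph{$\hat\partial_-$ is simply connected.} It deformation retracts to a subcomplex of
$\partial$ that contains the $2$-skeleton.

\item \emph{If $\partial_+$ is simply connected, so are $\hat\partial_+$ and
$\hat\partial_0$.} First, $\hat\partial_+$ is a deformation retract of
$\operatorname{int}\partial_+\setminus L$, and $L\cap\partial$ has codimension $n-k\geq3$ in
$\partial$. Next, $\hat\partial_+$ is a regular neighbourhood of the complex spanned by the
barycentres of the simplices of $\partial$ outside $\partial_-\cup L$. These simplices have
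dimension $\geq k$, so that complex has codimension $\geq k\geq3$ in $\partial$. Hence
$\hat\partial_+$ and its boundary $\hat\partial_0$ have the same $\pi_0$ and $\pi_1$.
\end{enumerate}

Apply the operation once, and then again with the roles of $A$ and $B$ exchanged. By
(a)--(d), the result is balanced.
\end{proof}

\subsection{Transfer of a balanced splitting}

\begin{proposition}\label{prop:transfer}
Let $E=A\cup_FB$ be a balanced splitting, and let $E'$ be a simply connected manifold with
$E\sim E'$. Then $E'$ has a balanced splitting $A'\cup_{F'}B'$, with the same $\partial_-$ and
$\partial_+$, such that
\begin{enumerate}[{\rm (i)}]
\item $F'$ is simply connected and $F\sim F'$;
\item $A'$ and $B'$ are regular neighbourhoods of connected polyhedra of dimension
$\leq k-1$ in their interiors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be an equivalence rel $\partial$.

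\smallskip
\emph{Step 1: an algebraic model of the splitting.} By (B2), the spaces $A$ and $B$ are
connected and have $H_1=0$. So $H_j(A,\partial_-)=H_j(B,\partial_+)=0$ for $j\leq1$. Duality
gives
\[
H^j(A,\partial_-)\cong H_{n-j}(E,B),\qquad H^j(E,A)\cong H_{n-j}(B,\partial_+).
\]
Hence $C(A,\partial_-)$ is homotopy equivalent to a finite free complex in degrees
$[2,n-k]$, and $C(E,A)$ to one in degrees $[k,n-2]$. The cone of the connecting map between
these two complexes is a based free complex $\cG$ with a homotopy equivalence
$\cG\to C(E,\partial_-)$. It has a based subcomplex $\cG_A$, mapped by a homotopy equivalence
to $C(A,\partial_-)$, such that
\begin{equation}\label{eq:ranges}
\cG_A\text{ lies in degrees }[2,n-k],\qquad \cG/\cG_A\text{ lies in degrees }[k,n-2].
\end{equation}
Call $\Z\xrightarrow{1}\Z$, in degrees $j+1$ and $j$ with $2\leq j\leq n-3$, an elementary
complex. We may add elementary complexes to $\cG$ and keep \eqref{eq:ranges}, by including
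them in $\cG_A$ exactly when $j<k$.

\smallskip
\emph{Step 2: realizing the model by handles of $E'$.} Regard $E'$ as a cobordism from
$\partial_-$ to $\partial_+$, trivial along $\partial_0$. The manifolds $E'$, $\partial_-$ and
$\partial_+$ are simply connected, so $E'$ has a handle decomposition on $\partial_-$ with
indices in $[2,n-2]$. Let $\cH$ be its handle complex. The map $h$ determines, up to
homotopy, a homotopy equivalence $\cG\to\cH$ over $C(E',\partial_-)$.

Add to $\cG$ one elementary complex for each generator of $\cH$ of degree $>2$, with its top
generator mapped to that generator. The map $\cG\to\cH$ becomes surjective. In degree $2$
this holds because it is onto in homology. Its kernel $\cK$ is free, acyclic and concentrated
in degrees $[2,n-2]$. So $\cK$ is a sum of elementary complexes and $\cG\cong\cH\oplus\cK$.

We realize $\cK$ by introducing cancelling pairs of handles. We realize the change of basis by
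sliding, reordering and reorienting handles. The handle complex of $E'$ is now $\cG$, as a
based complex. Its natural map to $C(E',\partial_-)$ is homotopic to the composite of
$\cG\to C(E,\partial_-)$ with $h$.

The handles that belong to $\cG_A$ are all those of index $<k$, some of index $k$ and, if
$n=2k+1$, some of index $k+1$. In this last case, their incidence numbers with the remaining
$k$-handles vanish, because $\cG_A$ is a subcomplex. The attaching spheres and belt spheres
concerned have dimension $k\geq3$ and lie in a simply connected level of dimension $2k$. The
Whitney trick makes them disjoint. In both parities we can therefore attach the handles of
$\cG_A$ first.

Let $A'$ be the union of these handles with a collar of $\partial_-$. We obtain a splitting
$E'=A'\cup_{F'}B'$ with the given $\partial_\pm$. The level $F'$ is obtained from
$\partial_-$ through handles of indices between $2$ and $n-k\leq n-3$. So it is simply
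connected.

\smallskip
\emph{Step 3: conclusion.} Through $\cG_A$ we have a homotopy equivalence
$C(A,\partial_-)\to C(A',\partial_-)$. Its composite with the inclusion in $C(E',\partial_-)$
is homotopic to the map induced by $h$. Lift this homotopy to $C(E')$ on the simplices of $A$
that are not in $\partial_-$, and extend it by zero. This deforms $h$ rel $C(\partial)$ to a
map that restricts to a homotopy equivalence $C(A)\to C(A')$.

Lemma~\ref{lem:algebraic} now gives $F\sim F'$, and shows that (B1) and (B2) hold for $A'$ and
$B'$. By van Kampen's theorem, $A'$, $B'$ and their boundaries $\partial_\mp\cup F'$ are simply
connected. So (ii) follows from (B1) and (S).
\end{proof}

\section{Construction of the pseudomanifold}\label{sec:construction}

\begin{quote}
We prove a version of Theorem~\ref{thm:A} for manifolds with boundary, by induction on the
dimension. The induction starts in dimension five, where equivalent manifolds are
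homeomorphic.
\end{quote}

\subsection{Dimension five}

We use Barden's theorem \cite[Theorem 2.2]{Bar}: \emph{if $N$ and $N_0$ are closed simply
connected smooth $5$-manifolds, every isomorphism $H_2(N)\to H_2(N_0)$ that preserves the
linking form and $w_2$ is induced by a diffeomorphism.} PL manifolds of dimension five are
smoothable, so the statement also holds with PL homeomorphisms.

\begin{proposition}\label{prop:five}
Let $E$ and $E'$ be simply connected $5$-manifolds with the same non-empty connected boundary
$\partial$. If $E\sim E'$, there is a PL homeomorphism $E'\to E$ that is the identity on
$\partial$.
\end{proposition}

\begin{proof}
Consider the closed simply connected manifolds
\[
N=E\cup_\partial(-E'),\qquad N_0=E'\cup_\partial(-E')=\partial(E'\times[0,1]).
\]
If $h$ is an equivalence rel $\partial$, then $g=h\cup\id\colon C(N)\to C(N_0)$ is an
equivalence $\sigma(N)\simeq\sigma(N_0)$. It commutes with Poincar\'e duality and with
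Bocksteins, so it preserves the linking form. It also preserves the function
\[
x\mapsto(x\otimes x)\varphi_1[N]=\langle\Sq^2x,[N]\rangle,\qquad x\in H^3(N;\Z/2),
\]
and therefore the Wu class $v_2=w_2$. By Barden's theorem there is a PL homeomorphism
$\gamma\colon N\to N_0$ with $\gamma_*=g_*$ on $H_2$. Since $H_3(N)\cong\Hom(H_2(N),\Z)$ by
duality, we also have $\gamma_*=\pm g_*$ on $H_3$.

Use $\gamma$ to identify $N$ with the boundary of $V=E'\times[0,1]$. The map $g_*$, followed by
$H_*(N_0)\to H_*(V)=H_*(E')$, restricts to $h_*$ on $H_*(E)$ and to the identity on $H_*(E')$.
So the two halves of $N$ map to $V$ by isomorphisms on $H_2$ and $H_3$. All their other reduced
homology groups vanish, as do those of $V$. For $H_4$ this follows from $H^1(E,\partial)=0$.

Thus $V$ is a simply connected $h$-cobordism of dimension $6$ between $E$ and $E'$, with a
product structure along $\partial$. The relative $h$-cobordism theorem \cite[Chapter 6]{RS}
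gives the result.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:induction}
Let $E$ be a simply connected manifold of dimension $n\geq5$ with simply connected boundary
$\partial$. There is a polyhedron $Y_E$ containing $\partial$, and a subpolyhedron
$\Sigma_E\cong S^{n-6}$ disjoint from $\partial$, with the following property. Every simply
connected $E'$ with $E\sim E'$ has a small map $f\colon E'\to Y_E$ that has connected fibres, is
the identity on $\partial$, and is a homeomorphism over $Y_E\setminus\Sigma_E$.
\end{proposition}

\begin{proof}
For $n=5$, take $Y_E=E$ and use Proposition~\ref{prop:five}.

Let $n\geq6$. By Proposition~\ref{prop:existence}, $E$ has a balanced splitting $A\cup_FB$. By
Proposition~\ref{prop:transfer} applied to $E'=E$, we may choose it with $F$ simply connected.
Its boundary $\partial_0$ is simply connected by (B3), so $Y_F$ and $\Sigma_F$ exist by
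induction. Put
\[
Y_E=\tc(\partial_-\cup_{\partial_0}Y_F)\ \cup_{Y_F}\ \tc(\partial_+\cup_{\partial_0}Y_F),
\]
where the two cones are glued along the copies of $Y_F$ in their bases. Let $\Sigma_E$ be the
suspension of $\Sigma_F$, with the two apices as poles. These spaces do not depend on $E'$.

Let $E'$ be simply connected with $E\sim E'$, and let $A'\cup_{F'}B'$ be given by
Proposition~\ref{prop:transfer}. By induction there is a small map $g\colon F'\to Y_F$ with the
stated properties. Extend it by the identity to
\[
g_-\colon\partial A'=\partial_-\cup F'\to\partial_-\cup Y_F .
\]
The manifold $A'$ is a regular neighbourhood of a connected polyhedron $K_A$ of dimension
$\leq k-1$. In the coordinates \eqref{eq:join}, define $f$ on $A'$ by $f(x,t)=[g_-(x),t]$, and
send $K_A$ to the apex of the first cone. Define $f$ on $B'$ in the same way, with a polyhedron
$K_B$ and the second cone. The two maps agree with $g$ on $F'$.

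We obtain a semialgebraic surjection $f\colon E'\to Y_E$, equal to the identity on $\partial$.
Its fibres are points, $K_A$, $K_B$ and copies of fibres of $g$, so they are connected. They are
points over $Y_E\setminus\Sigma_E$. The set $D(f)$ is contained in the union of
$K_A\times K_A$, $K_B\times K_B$ and two copies of $D(g)\times(0,1]$. Hence
\[
\dim D(f)\leq\max\bigl(2k-2,\ (n-3)+1\bigr)\leq n-2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $M=D\cup E$, where $D$ is a ball and $E$ is the complement of its interior. The manifold
$E$ is simply connected, with boundary $S^{n-1}$. Put
\[
Y=D\cup_{\partial D}Y_E .
\]
Proposition~\ref{prop:induction}, applied to $E'=E$, gives a small map $M\to Y$ with connected
fibres, which is a homeomorphism outside $\Sigma_E$. So $Y$ is a pseudomanifold with connected
regular part, oriented by $D$ and nonsingular outside $\Sigma_E$.

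Condition (i) implies (ii) by Proposition~\ref{prop:necessary}. Conversely, assume (ii) and
write $M'=D\cup E'$. By Lemma~\ref{lem:puncture}, $E\sim E'$. The small map $E'\to Y_E$ of
Proposition~\ref{prop:induction} extends by the identity of $D$ to a small map $M'\to Y$. It
preserves the orientation, because it does so on $D$.

The last assertion of the theorem follows from this equivalence and from
Proposition~\ref{prop:necessary}.
\end{proof}

\section{What depends on the resolution}\label{sec:consequences}

\begin{quote}
We compute the symmetric complex for manifolds without torsion and for doubles of regular
neighbourhoods. This proves Corollaries~\ref{cor:B} and~\ref{cor:C}.
\end{quote}

\subsection{Torsion-free homology}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Replace $C(M)$ by $H=H_*(M)$ with zero differential. Homotopy equivalences become isomorphisms
of graded groups, and
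\[
H_nQ(H)=\bigoplus_{i<n/2}H_i\otimes H_{n-i}\ \oplus\
\bigoplus_{2r\geq n}H^{2r-n}(\Z/2;H_r\otimes H_r).
\]
The components of $\varphi_*[M]$ in the first sum, and in the term $2r=n$, are the intersection
pairings.

Let $2r>n$ and choose a basis of $H_r$. The module $H_r\otimes H_r$ is the sum of a free
$\Z[\Z/2]$-module and of the rank-one modules spanned by the squares of the basis elements. In
positive degrees, the cohomology of $\Z/2$ with coefficients in a rank-one module injects into
its cohomology mod $2$. So the corresponding component of $\varphi_*[M]$ is determined by the
function
\[
x\mapsto(x\otimes x)\varphi_{2r-n}[M]=\langle\Sq^{n-r}x,[M]\rangle
=\langle v_{n-r}\cup x,[M]\rangle
\]
on $H^r(M;\Z/2)$, and it determines this function. Therefore $\sigma(M)\simeq\sigma(M')$ if and
only if some graded isomorphism preserves the pairings and the Wu classes $v_i$ with $i<n/2$.

An isomorphism preserving the pairings can be chosen freely in each degree $i<n/2$. It is then
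determined in degree $n-i$, and it can be any isometry in degree $n/2$. The group
$\mathrm{GL}_b(\Z)$ acts transitively on the nonzero vectors of $(\Z/2)^b$, so only the
vanishing of $v_i$ matters. Finally, $v_{n/2}$ is determined by the intersection form, and
$v_i=0$ for $i>n/2$. Theorem~\ref{thm:A} completes the proof.
\end{proof}

\begin{example}
The Wu classes of $\mathbb{CP}^7$ vanish in positive degrees. So
\[
\mathbb{CP}^7\quad\text{and}\quad
(S^2\times S^{12})\,\#\,(S^4\times S^{10})\,\#\,(S^6\times S^8)
\]
are small resolutions of the same pseudomanifold. In the same way, $SU(l)$ and the flag manifold
$U(l)/T^l$, for $l\geq3$, each resolve a pseudomanifold that is also resolved by a connected sum
of products of two spheres. Indeed, they are stably parallelizable and have torsion-free
homology, so their Wu classes vanish and their intersection forms are hyperbolic.
\end{example}

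\subsection{Prescribing the homotopy type}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Embed $K$ in $\R^n$, with regular neighbourhood $N$, and put $M_K=\partial(N\times[0,1])$. This
is the union of two copies $N_0$ and $N_1$ of $N$. The projection $\rho\colon M_K\to N\simeq K$
is $(n-q)$-connected, and $n-q\geq3$. So $M_K$ is simply connected. By Theorem~\ref{thm:A}, it
suffices to show that $\sigma(M_K)$ depends only on $H_*(K)$.

Let $C$ be a finite free model of $C(K)$ in degrees $[0,q]$. Up to homotopy equivalence, $C$ and
its augmentation depend only on $H_*(K)$. Put $C^\vee=\Hom(C,\Z)[n]$, and identify
$C(M_K,N_0)\simeq C(N,\partial N)$ with $C^\vee$ by Lefschetz duality. The retraction $\rho$ and
the quotient map give $C(M_K)\simeq C\oplus C^\vee$. Then
\[
H_nQ(C\oplus C^\vee)=H_nQ(C)\oplus H_n(C\otimes C^\vee)\oplus H_nQ(C^\vee).
\]
The first group vanishes because $2q<n$. The second component of $\varphi_*[M_K]$ is the duality
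class of $N$, which is the canonical element by our choice of identification. The third component
is the image under $\varphi$ of the fundamental class of $N/\partial N$. By naturality, it is the
image of $\varphi_*[S^n]$ under the collapse $S^n\to N/\partial N$. On reduced chains this
collapse is the map $\Z[n]\to C^\vee$ dual to the augmentation. So all three components depend
only on the augmented complex $C$.
\end{proof}

\begin{example}
Attach a $4$-cell to $S^2$ by a map of Hopf invariant $a\geq0$, and let $a$ vary. By
Corollary~\ref{cor:C}, one $9$-dimensional pseudomanifold $Y$ has small resolutions $M_a$ in
which the square of a generator of $H^2$ is $a$ times a generator of $H^4$. Their cohomology
rings are pairwise non-isomorphic.
\end{example}

\begin{remark}
Each small resolution of $Y$ gives a product $\bQ_{\ov m}\otimes^L\bQ_{\ov m}\to\bQ_{\ov m}$.
Its composite with the natural map to the Deligne sheaf of top perversity is the product
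represented by the blown-up cochains of \cite{CST}, since the argument for \eqref{eq:rigid}
shows that this composite is determined on the regular part. The last example shows that this
one product can have infinitely many non-isomorphic lifts to the middle perversity.
\end{remark}

\end{document}
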